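\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{4mm}}

\begin{document}
\title{Robust universal computation\\ by flows on compact phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth flows on compact spaces can simulate a universal Turing machine, but the known examples rely on exact tuning of the equations. Moore conjectured in 1998 that universality can be neither stable under perturbations nor generic. We show that it can be both. There is a compact convex polytope on which the universal flows contain a non-empty $C^2$-open subset of the set of all flows. The inputs are encoded by open sets which do not depend on the flow. The same holds for flows on a sphere that commute with a product of dihedral groups. The data are stored as directions in the eigenspaces of multiple eigenvalues. As Podvigina and Chossat observed for pseudo-simple heteroclinic cycles, such a direction survives an arbitrarily long passage near an equilibrium.
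\end{abstract}

\section{Introduction}\label{sec_intro}

Since the work of Moore \cite{mo90}, many smooth dynamical systems have been found which simulate a universal Turing machine: to each input one assigns an initial condition, whose trajectory enters a prescribed open set if and only if the machine halts. In a compact phase space an unbounded amount of information must be stored at arbitrarily small scales, and one expects a small change of the equations to destroy it. Accordingly, Moore \cite{mo98} conjectured that (i) no analytic system on a compact space is universal; (ii) no finite-dimensional universal system is stable under perturbations, or generic in any reasonable sense.

Conjecture (i) was disproved by Cardona, Miranda and Peralta-Salas \cite{cmp22}, who constructed a universal polynomial vector field on a sphere. Conjecture (ii) is also a question about compact spaces, because robust simulation is possible in $\R^n$ if trajectories may go to infinity \cite{gcb08}. In that setting Gra\c{c}a and Zhong \cite{gz24}, asking whether non-computability is typical or exceptional, obtained an open set of vector fields with a non-computable basin of attraction. In compact spaces the known results have supported (ii). Reachability is decidable if it is insensitive to noise of small fixed amplitude \cite{ab01,bgh13}. Simulations that tolerate all small perturbations have been obtained for machines with a bounded tape \cite{cmp23}; see also \cite{bo26}, where the admissible noise depends on the scale. Cotler and Rezchikov \cite{cr24} found a single universal diffeomorphism of the disc which tolerates small errors in the initial condition. They proved that Axiom A systems cannot have this property and conjectured that generic maps do not have it.

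In this paper we construct counterexamples to (ii). We study equations
\begin{equation}\label{ode}
\dot{\bf x}=f({\bf x}),\qquad{\bf x}\in K,
\end{equation}
where $K$ is compact. Theorem \ref{th1} in Section \ref{sec_poly} states that for a suitable convex polytope $K$ an open set of flows on $K$ simulates a universal machine, with one encoding common to all of them. The only restriction on $f$ is that it generates a flow on $K$. For each flow in this set the basin of a hyperbolic sink is not computable. Theorem \ref{th2} in Section \ref{sec_sym} gives the same conclusion for equivariant flows on a sphere. We do not settle the case of a closed manifold without symmetry.

The memory which we use comes from the study of pseudo-simple heteroclinic cycles by Podvigina and Chossat \cite{pc15}. Their arguments rest on the following fact: if a dihedral isotropy group forces an eigenvalue to be double, then the local map near the equilibrium transmits the polar angle in the eigenspace, however long the passage takes. They used this to prove that the cycles are generically completely unstable when the symmetry group lies in SO(4). We regard the angle as a number that no admissible perturbation can erase. The apex of a square pyramid forces a multiple eigenvalue in the same way, without any symmetry (Section \ref{sec_def}).

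Two difficulties remain. First, each operation on the stored numbers involves ratios of eigenvalues, which change with $f$. In Section \ref{sec_prog} we show how to compute exactly with such unknown constants. Second, a number drifts whenever its amplitude is not small, in particular while it waits for the other operands. In Section \ref{sec_poly} we bring all operands together with a drift that is only logarithmic in the waiting time.

Several other ingredients are borrowed. Logarithmic coordinates are standard in the theory of heteroclinic cycles; see \cite{adp20} for flows on polytopes. Clocks that switch between vector fields go back to Branicky \cite{br95}, and heteroclinic networks with prescribed transitions were designed in \cite{ap13}. The evaluation of piecewise linear functions by reactions run to completion is due to Chen, Doty and Soloveichik \cite{cds14}, whose coefficients are exact.

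\section{Robust simulation and multiple eigenvalues}\label{sec_def}

\subsection{Basic definitions}

A {\em counter machine} has counters $n_1,\ldots,n_m\in\{0,1,2,\ldots\}$, $m\ge1$, and a finite list of instructions of three types:
\begin{itemize}
\item[(i)] increase $n_i$ by one and go to a given instruction;
\item[(ii)] if $n_i=0$ go to a given instruction, otherwise decrease $n_i$ by one and go to another;
\item[(iii)] halt.
\end{itemize}
On the input $n$ it starts from the first instruction with the counters $(n,0,\ldots,0)$. Counter machines compute all partial recursive functions \cite{mi67}. In particular, there is a universal one, and the set of inputs on which it does not halt is not recursively enumerable.

Let $\cV$ be a space of vector fields on $K$ with the $C^2$ norm $\|\cdot\|$.

\begin{definition}\label{def_sim}
The space $\cV$ {\em admits robust simulation} of a machine if there are a non-empty open set $\cU\subset\cV$ and open sets ${\cal O},B_0,B_1,\ldots\subset K$ such that
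\begin{itemize}
\item[(a)] $B_n$ contains a closed ball (in a fixed chart), whose centre and positive radius are rational and computable from $n$;
\item[(b)] every $f\in\cU$ has a hyperbolic sink $\xi_f\in{\cal O}$;
\item[(c)] for every $f\in\cU$ and every $n$, each trajectory of (\ref{ode}) starting in $B_n$ converges to $\xi_f$ if the machine halts on the input $n$, and never enters ${\cal O}$ otherwise.
\end{itemize}
\end{definition}

The letter $C$ and the symbol $O(\cdot)$ refer to constants that do not depend on the perturbation, the input or the time. For $X\in\R^k$ we denote by $|X|$ the maximum norm and by $X^+$ the componentwise positive part.

\subsection{Flows on a product of pyramids}

Consider the square pyramid and the polytope
$$P=\{(a,b,c):\ 0\le a\le c,\ 0\le b\le c,\ c\le2\},\qquad K=P^k\times[-6,6]^5.$$
A $C^2$ vector field generates a flow on $K$, defined for all $t\in\R$, exactly when it is tangent to all facets. Let $\cV(K)$ be the space of these fields. The factors $P$ are called {\em cells}. In the interior of a cell we use the coordinates
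\begin{equation}\label{coord}
u=-\ln c,\qquad X=\ln\frac{c-a}{a},\qquad Y=\ln\frac{c-b}{b}.
\end{equation}
The {\em amplitude} $c$ measures the distance to the apex, while $X$ and $Y$ determine the direction. Data will be stored in $X$. We write $gX$ for the derivative of $X$ along a field $g$.

\begin{lemma}\label{lem_mem}
For every $g\in\cV(K)$ and every cell,
\begin{equation}\label{frozen}
|gu|\le C\|g\|,\qquad|gX|+|gY|\le C\|g\|\,c.
\end{equation}
Moreover, $gX$ extends to a function on $K$ with Lipschitz constant at most $C\|g\|$.
\end{lemma}

\proof
Let $(\ell_1,\ell_2,\ell_3,\ell_4)=(a,c-a,b,c-b)$. Since $g\ell_i$ vanishes on the facet $\ell_i=0$, Hadamard's lemma gives $g\ell_i=h_i\ell_i$, where $h_i$ has $C^1$ norm at most $C\|g\|$ on $K$. Differentiating $c=\ell_1+\ell_2=\ell_3+\ell_4$, we get
$$gc=h_1a+h_2(c-a)=h_3b+h_4(c-b).$$
This bounds $gu$. Keep the coordinates outside the cell fixed, replace $(a,b,c)$ by $s(a,b,c)$, divide by $s$ and let $s\to0$. The second equality then holds for all $(a,b,c)\in P$ with the $h_i$ evaluated at the apex. Comparing coefficients, we find $h_1=h_2=h_3=h_4$ there. Hence the Lipschitz functions $gX=h_2-h_1$ and $gY=h_4-h_3$ vanish for $c=0$.
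\qed

\begin{remark}
At a vertex of a cube the rates $h_i$ are unrelated, and a perturbation changes $X$ in proportion to the time spent near the vertex. At the apex of $P$ the eigenvalue is triple for every flow, and the change is bounded by $C\|g\|\int c\,dt$.
\end{remark}

\section{Computation by reactions with unknown coefficients}\label{sec_prog}

\subsection{Programs}

We call the coordinates of $X\in\R^k_+=[0,\infty)^k$ {\em registers}. A {\em reaction} is a vector $r\in\R^k$ with at least one negative component. It acts on $\R_+^k$ by
\begin{equation}\label{react}
F_r(X)=X+Tr,\qquad T=\min_{r_j<0}X_j/|r_j|.
\end{equation}
We use chemical notation: $X_1+X_2\to2X_3$ stands for $r=(-1,-1,2,0,\ldots,0)$, and $X_1\to0$ for $r=(-1,0,\ldots,0)$. A {\em program} is a finite sequence of reactions, and its map $F$ is the composition of their maps.

A {\em $\delta$-perturbation} of a program changes each non-zero component of each reaction, independently, by at most $\delta$. Zero components stay zero. By (\ref{react}), for small $\delta$ the maps $\tilde F$ of the perturbed programs are uniformly Lipschitz and
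\begin{equation}\label{close}
|\tilde F(X)-F(X)|\le C\delta|X|.
\end{equation}
Note that a perturbed reaction still leaves one of its reactants exactly equal to zero.

\begin{lemma}\label{lem_cones}
Let ${\cal C}_1,\ldots,{\cal C}_N$ be closed polyhedral cones in a non-negative orthant, any two of which meet only at $0$. Let $\Psi_1,\ldots,\Psi_N$ be linear maps with non-negative coefficients and a common target space. There is a program which, started with $x\in{\cal C}_i$ in its input registers and zeros in its other registers, ends with $\Psi_i(x)$ in its output registers.
\end{lemma}

\proof
Let $d_i(x)$ be the sum of $\ell(x)^+$ over the linear inequalities $\ell\le0$ that define ${\cal C}_i$ in the orthant. This function vanishes exactly on ${\cal C}_i$. By homogeneity and compactness there is $M$ such that $Md_i$ majorises all components of $\Psi_i$ on the other cones. Thus $\sum_i(\Psi_i-Md_i)^+$, understood componentwise, has the required values.

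This formula is built from the inputs by addition, multiplication by positive constants and the operation $(X_1-X_2)^+$. We evaluate it from the leaves to the root, using fresh registers. One reaction for each input distributes copies to the leaves. The reaction $X_1\to X_2$ adds, $X_1\to MX_2$ multiplies by a constant, and $X_1+X_2\to0$ leaves $(X_1-X_2)^+$ in $X_1$.
\qed

\subsection{A program for a counter machine}

\begin{proposition}\label{prop_prog}
For each counter machine there are a program, whose first reaction is $A+H\to0$ for two of its registers $A$ and $H$, non-negative integer vectors ${\bf p},{\bf p}'$ and a number $\delta>0$ such that, for every $C_*\ge1$, the following holds for all large integers $L$.

Put $X(n)=L(2^n{\bf p}+4^n{\bf p}')$. Let $n\ge0$, let $\tilde F$ be the map of a $\delta$-perturbation, and let $X^0,X^1,\ldots\in\R^k_+$ satisfy $|X^0-X(n)|\le1$ and
\begin{equation}\label{pseudo}
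|X^{\nu+1}-\tilde F(X^\nu)|\le e_\nu,\qquad e_\nu=C_*(\nu+1)\bigl(\nu+1+\ln(2+|X^0|)\bigr).
\end{equation}
If the machine does not halt on $n$, then $A^\nu-2H^\nu\ge10e_\nu$ for all $\nu$. If it halts, there is $\nu_0$ such that this inequality holds for $\nu<\nu_0$, while $H^{\nu_0}-2A^{\nu_0}\ge10e_{\nu_0}$.
\end{proposition}

\proof
The counters will be represented by numbers $Z_0,\ldots,Z_m$ with $Z_i/Z_0\approx2^{-n_i}$. These circulate in a shift register, where each is split into two parts. The two parts collect the same unknown factors in a different order. Keeping one part or both therefore gives results in the exact ratio $1:2$.

\medskip
{\em Control states.}
Put $h=2m+1$. A {\em state} consists of an instruction, a phase $l\in\{0,\ldots,2h\}$ and, if $l>0$, multipliers $\kappa_0,\ldots,\kappa_m\in\{1,2\}$. The successor of a state with $l>0$ is obtained by advancing the phase modulo $2h+1$. The successor of a state with $l=0$ has phase 1, the next instruction of the machine (a halt is followed by itself), and these multipliers:
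\begin{itemize}
\item if $n_i$ is increased, $\kappa_i=1$ and the others equal 2;
\item if $n_i$ is decreased, $\kappa_i=2$ and the others equal 1;
\item if no counter changes, all equal 1.
\end{itemize}
A state with $l=0$ is a {\em test} if its instruction has type (ii), and is {\em halting} if it has type (iii). Only tests have two successors. We number the states $q=1,2,\ldots$, the initial one being 1. To each state we attach the switches
$$(s,s')=\left\{\begin{array}{ll}
(1,0),&l\le h,\ l\hbox{ even},\\
(0,1),&l\le h,\ l\hbox{ odd},\\
(1,\kappa_i-1),&l=h+1+2i,\ 0\le i\le m,\\
(0,0),&l>h,\ l\hbox{ odd}.
\end{array}\right.$$

The main registers are $Q$ and $R=(R_1,\ldots,R_{h+1})$. Write $\langle R\rangle=\sum R_j$. With a state $q$ which is not a test we associate the cone
\begin{equation}\label{cone}
|Q-q\langle R\rangle|\le\langle R\rangle/4
\end{equation}
in $\R_+^{h+2}$. With a test of $n_i$ we associate two cones. Both satisfy (\ref{cone}) and $\langle R\rangle\le2(h+1)R_h$. In addition, $R_{h-2i}\ge7R_h/8$ for the outcome $n_i=0$, and $R_{h-2i}\le5R_h/8$ for the outcome $n_i>0$. Any two cones meet only at 0, and each cone determines a successor $q'$.

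By Lemma \ref{lem_cones} there is a {\em control program} which, given a point $(Q,R)$ of one of the cones in its input registers $I_0,\ldots,I_{h+1}$, produces the outputs
$$Q=q'(R_1+\cdots+R_h+2sR_h+2s'R_{h+1}),$$
$$G=4s\langle R\rangle,\qquad G'=4s'\langle R\rangle,\qquad W=W'=\langle R\rangle,$$
together with $(A,H)=(0,\langle R\rangle)$ if $q$ is halting and $(A,H)=(\langle R\rangle,0)$ otherwise.

\medskip
{\em The program.}
It uses further registers $R'_1,\ldots,R'_{h+1},R''$ and consists of the following steps.
\begin{enumerate}
\item $A+H\to0$.
\item $X\to0$ for each register $X$ other than $Q,R_1,\ldots,R_{h+1}$.
\item $Q\to I_0$, and $R_j\to R'_j+I_j$ for $1\le j\le h+1$.
\item The control program.
\item $G+W\to0$ and $G'+W'\to0$.
\item $R'_j\to R_{j+1}$ for $1\le j<h$, and $R'_h\to R_{h+1}+R''$.
\item $R''+G\to2R_1$ and $R'_{h+1}+G'\to2R_1$.
\end{enumerate}
Apply a $\delta$-perturbation to a vector with $(Q,R)$ in one of the cones. Steps 2 and 3 empty their reactants exactly. By (\ref{close}), step 4 yields the above outputs up to $O(\delta\langle R\rangle)$. For small $\delta$, step 5 therefore leaves $G=0$ if $s=0$, and $G\ge2\langle R\rangle$ if $s=1$. In step 7 the register $R''$ is accordingly either untouched or exhausted. The same applies to $G'$ and $R'_{h+1}$. Hence the new values, marked by hats, satisfy exactly
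\begin{equation}\label{shift}
\hat R_{j+1}=\mu_jR_j\quad(1\le j\le h),\qquad\hat R_1=s\mu R_h+s'\mu'R_{h+1}.
\end{equation}
Here $\mu_j=1+O(\delta)$ and $\mu,\mu'=2+O(\delta)$ depend on the perturbation but not on the state. Also,
\begin{equation}\label{newQ}
\hat Q=q'\langle\hat R\rangle+O(\delta\langle R\rangle),
\end{equation}
and $(\hat A,\hat H)$ has the stated value up to $O(\delta\langle R\rangle)$.

\medskip
{\em One step of the machine.}
Iterate (\ref{shift}) through the phases $0,\ldots,2h$, starting with $R_{h-2i}=Z_i$, $0\le i\le m$. The initial entries with even index reach $R_h$ when $s=0$ and $R_{h+1}$ when $s'=0$, so they are discarded. Put
$$\omega=\mu_1\cdots\mu_{h-1},\qquad\omega_i=\mu_{h-2i}\cdots\mu_{h-1}\quad(\omega_0=1).$$
In phases $2i$ and $2i+1$ the register $R_1$ receives the two parts $\mu\omega_iZ_i$ and $\mu'\mu_h\omega_iZ_i$. At the beginning of phase $h+1+2i$ they have become
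$$R_{h+1}=\omega\mu_h\cdot\mu\omega_iZ_i,\qquad R_h=\omega\cdot\mu'\mu_h\omega_iZ_i.$$
Thus $\mu R_h=\mu'R_{h+1}$, and in this phase $R_1$ receives $\kappa_i\mu\mu'\mu_h\omega\omega_iZ_i$. The remaining phases carry this number to $R_{h-2i}$ and multiply it by $\omega/\omega_i$. The total effect is
\begin{equation}\label{macro}
Z_i\mapsto\kappa_i\lambda Z_i,\qquad\lambda=\mu\mu'\mu_h\omega^2=4+O(\delta),
\end{equation}
with the same $\lambda$ for all $i$. At the end $R_{h+1}=(2+O(\delta))Z_m$, and the other entries with even index vanish. At every phase the shift register holds $Z_0$ or one of its descendants, and so $\langle R\rangle\ge Z_0/2$.

\medskip
{\em Errors.}
Put $\bar e_\tau=e_{(2h+1)(\tau+1)}$ and $\sigma_\tau=\bar e_\tau/(3^\tau2^nL)$. Let $X(n)$ have the entries
$$R_{h-2}=2^nL,\qquad R_{h-2i}=4^nL\ \ (0\le i\le m,\ i\ne1),\qquad Q=A=\langle R\rangle,$$
and zeros elsewhere. Then $\sum_\tau\sigma_\tau\le CC_*(1+n+\ln L)/(2^nL)$, which tends to 0 as $L\to\infty$ uniformly in $n$. We claim that for $\nu=(2h+1)\tau$ the vector $X^\nu$, with $Z_i=R_{h-2i}$, satisfies
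\begin{itemize}
\item[(a)] inequality (\ref{cone}), where $q$ has phase 0 and the instruction of the machine after $\tau$ steps;
\item[(b)] $Z_i\ge3^\tau2^{n-1}L$ for all $i$, and $R_j\le2Z_0$ for all $j$;
\item[(c)] $|\ln(Z_i/Z_0)+n_i\ln2|\le C(\sigma_0+\sum_{\tau'<\tau}\sigma_{\tau'})\le1/10$ for $i\ge1$, where $n_i$ are the counters after $\tau$ steps.
\end{itemize}
This holds for $\tau=0$. Assume it for some $\tau$. Since $\re^{-1/10}>7/8$ and $\re^{1/10}/2<5/8$, the point $(Q,R)$ lies in the cone of $q$, with the correct outcome if $q$ is a test.

Consider the next $2h+1$ iterations. As long as the preceding points have been in the correct cones, $R$ follows (\ref{shift}) up to $O(\bar e_\tau)$. By (b), $\bar e_\tau\le2\sigma_\tau\min Z_i$, so that $Z_0/3\le\langle R\rangle\le CZ_0$. By (\ref{newQ}), the next point satisfies $|Q-q'\langle R\rangle|\le C(\delta+\sigma_\tau)Z_0$. For small $\delta$ and large $L$ it is therefore in the correct cone as well. Consequently (\ref{macro}) holds with relative errors $O(\sigma_\tau)$. With our choice of multipliers this gives (a)--(c) for $\tau+1$.

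Finally, after each of these iterations $A-2H\ge Z_0/4\ge10\bar e_\tau$ if the state was not halting, and $H-2A\ge10\bar e_\tau$ if it was. For $\nu=0$ the required inequality follows from the definition of $X(n)$.
\qed

\section{An open set of universal flows when $K$ is a polytope}\label{sec_poly}

\subsection{Statement of the result}

\begin{theorem}\label{th1}
For every counter machine there is $k$ such that the space $\cV(K)$ of all $C^2$ vector fields generating a flow on $K=P^k\times[-6,6]^5$ admits robust simulation of the machine. The open set $\cU$ contains polynomial vector fields with rational coefficients.
\end{theorem}

If an open set is computable in the sense used in \cite{gz24}, then the closed rational balls disjoint from it can be enumerated. For the basin of $\xi_f$, Definition \ref{def_sim} would turn this into an enumeration of the non-halting inputs. Taking a universal machine, we obtain:

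\begin{corollary}
On some compact convex polytope there is a non-empty $C^2$-open set of flows, each of which has a hyperbolic sink with a non-computable basin of attraction. For every large degree this set has positive Lebesgue measure in the space of polynomial fields of at most that degree in $\cV(K)$.
\end{corollary}

To prove the Theorem we realise the program $r^1,\ldots,r^p$ of Proposition \ref{prop_prog} by a flow, the $j$-th register being the coordinate $X_j$ of the $j$-th cell. Adding idle registers, we assume $k\ge32$.

\subsection{Definition of the vector field}\label{sec_field}

Fix a smooth non-decreasing function $S$ with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. Put $\beta(c)=S(8c-1)$ and $\alpha(c)=S(12c-3)$. Let $\gamma(c)$ be smooth, constant near $0$, between $1/2$ and $1$ for $c\le1/4$, and equal to $1-2c$ for $c\ge1/4$. Let $\chi$ be smooth with values in $[0,1]$, equal to 1 on $[-1/8,1/8]$ and to 0 outside $(-1/4,1/4)$.

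A {\em clock} with $N$ positions and smooth {\em triggers} $\theta_i:K\to[0,1]$, $i\in\Z/N\Z$, is a variable $\rho\re^{2\pi\ri\varphi/N}$ in the disc $\rho\le5$ which for $\rho\ge1$ obeys
\begin{equation}\label{clock}
\dot\rho=(3-\rho)/4,\qquad\dot\varphi=1-\chi(\varphi-i)(1-\theta_i)(1+\varphi-i)\quad\hbox{for }|\varphi-i|\le1/2.
\end{equation}
Inside the unit disc this field is multiplied by a cut-off vanishing near the centre. If $N\ge32$, the speed of the clock in the plane is at most $5/4$. We also fix a smooth partition of unity $\eta_i$ on the disc, such that $\eta_i=1$ for $\rho\ge1$, $|\varphi-i|\le1/3$.

A {\em stage} $i$ is a maximal time interval on which $|\varphi-i|\le1/3$. Suppose that $\rho\ge1$ and that the equation for $\varphi$ holds with an error at most $1/100$. Then:
\begin{itemize}
\item[(C1)] The stages occur in cyclic order, separated by gaps shorter than $1/2$.
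\item[(C2)] A stage $i$ that begins with $\varphi\le i$ can end only after a moment at which $|\varphi-i|\le1/8$ and $\theta_i>0$.
\item[(C3)] If $\theta_i$ becomes and remains equal to 1, the stage ends within time 1.
\end{itemize}
Indeed, the right-hand side for $\varphi$ equals 1 when $|\varphi-i|\ge1/4$ or $\theta_i=1$, and it equals $i-\varphi$ when $|\varphi-i|\le1/8$ and $\theta_i=0$.

Denote the coordinates in $[-6,6]^5$ by $\zeta_0,\zeta\in\C$ and $y\in\R$. We first define a field $f_0$ on
$$K_0=\{c_j\le1\hbox{ for all }j,\ |\zeta_0|\le5,\ |\zeta|\le5,\ -1\le y\le3\}.$$
The variable $y$, which will record the halt, satisfies $\dot y=-y(y-1)(y-2)$. The variable $\zeta_0$ is the {\em main clock}. It has $2p$ positions, and from now on $(\rho,\varphi)$ are its coordinates. For each position we give the trigger $\theta$ and the equations for $\zeta$ and the cells.

\medskip
{\em Even positions (refreshing).} The variable $\zeta$ is an {\em inner clock} with $k$ positions and triggers $\alpha(c_j)$. With $\Lambda=64(k+1)$ and $D_*=4k+6$,
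\begin{equation}\label{refresh}
\begin{array}{l}
\dot c_j=c_j\bigl(\Lambda\gamma(c_j)\eta_j(\zeta)-1+\eta_j(\zeta)\bigr),\qquad\dot X_j=\dot Y_j=0,\\[2mm]
\theta=\prod_j\bigl(1-S(u_j-5D_*)\bigr).
\end{array}
\end{equation}

{\em Position $2i-1$ (the reaction $r=r^i$).} With $J=\{j:r_j\ne0\}$,
\begin{equation}\label{reaction}
\begin{array}{l}
\dot c_j=c_j\gamma(c_j),\qquad\dot X_j=r_j\beta(c_j),\qquad\dot Y_j=\beta(c_j)\qquad(j\in J),\\[1mm]
\dot c_j=-c_j,\qquad\dot X_j=\dot Y_j=0\qquad(j\notin J),\qquad\quad\dot\zeta=3-\zeta,\\[2mm]
\theta=S(2-2|\zeta-3|)\,\prod_{j\in J}\alpha(c_j)\,\bigl(1-\prod_{r_j<0}S(X_j)\bigr).
\end{array}
\end{equation}

These equations are glued by the partition of unity of the main clock. In the original coordinates, $\dot c=cg_1$, $\dot X=g_2$, $\dot Y=g_3$ is the field
\begin{equation}\label{orig}
g_1(a\partial_a+b\partial_b+c\partial_c)-\frac{g_2}{c}\,a(c-a)\partial_a-\frac{g_3}{c}\,b(c-b)\partial_b.
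\end{equation}
It is smooth, because $g_2$ and $g_3$ vanish for small $c$, and it is tangent to the four lateral facets. The triggers are smooth, because $S(X)$ is locally constant near $a=0$ and $a=c$ and matters only for $c\ge1/4$. On the boundary of $K_0$ relative to $K$ the field points strictly inwards. We cut it off outside a small neighbourhood of $K_0$ and obtain a smooth $f_0\in\cV(K)$.

\subsection{Two Lemmas}

In this subsection $f=f_0+g$, where $g\in\cV(K)$, $\|g\|<\eps$ and $\eps$ is small. We consider trajectories in the interior of $K$ that lie in $K_0\cap\{2\le\rho\le4,\ |y|\le1/4\}$. This set is forward invariant. By Lemma \ref{lem_mem}, the equations for $u_j,\zeta_0,\zeta,y$ hold up to $O(\eps)$, and those for $X_j,Y_j$ up to $O(\eps c_j)$. All these variables have bounded speed, so they change by $O(1)$ in any gap. Put $D=\max_ju_j$.

\begin{lemma}\label{lem_refresh}
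Let a refreshing stage begin at time $t_1$ with $|\zeta|\ge1$. Then it ends at a time $t_2\le t_1+C(1+D(t_1))$, and $D(t_2)\le C$. During the stage each $X_j$ and $Y_j$ changes by at most $C\ln(2+D(t_1))$.
\end{lemma}

\proof
The inequality $|\zeta|\ge1$ persists, so (C1)--(C3) apply to the inner clock. We have $\dot u_j\le2$ whenever $u_j\ge1$. In the inner stage $j$ we have $\dot u_j\le-\Lambda/4$ while $c_j\le1/3$, and after that the trigger $\alpha(c_j)$ stays equal to 1. Hence the time remaining in this inner stage never exceeds $4u_j/\Lambda+1$.

A {\em round} starting at time $t$ lasts until $k$ complete inner stages have been passed, or until the refreshing stage ends. Let $T$ be its length. In the round $D\le D(t)+1+2T$, so
$$T\le(k+1)\Bigl(\frac{4(D(t)+1+2T)}{\Lambda}+\frac32\Bigr),\qquad\hbox{whence}\quad T\le\frac{D(t)}8+2k+2.$$
In particular $D\le2D(t)+D_*$ throughout the round. In a complete round each $u_j$ is less than 2 at some moment, by (C2). Therefore
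$$D(t+T)\le2+2T\le D(t)/4+D_*.$$
After $i$ successive rounds, $D\le4^{-i}D(t)+4D_*/3$.

It follows that after at most $C\ln(2+D(t_1))$ rounds, of total length $O(1+D(t_1))$, we have $D\le5D_*$ for the rest of the stage. Then $\theta=1$, and the stage ends by (C3). It also follows that $D(t')\le2D(t)+4D_*$ for any two moments $t<t'$ of the stage. By (C2) for the main clock, $D<5D_*+1$ at some moment. Hence $D(t_2)\le C$.

By (\ref{frozen}), it remains to show that $\int c_j\,dt\le C$ over a round. The gaps have bounded total length. In each inner stage other than $j$ the amplitude $c_j$ decays exponentially. In the inner stage $j$ it grows exponentially up to $1/3$, after which this stage lasts at most time 1.
\qed

\begin{lemma}\label{lem_react}
For each reaction $r$ of the program there is a vector $\tilde r=r+O(\eps)$, which has the same zero components and depends only on $f$, with the following property. Let the stage of $r$ follow a refreshing stage as in Lemma \ref{lem_refresh}, and let it begin at time $t_1$ with all $X_j,Y_j\ge-E$, where $E\ge1$. Then it ends at a time $t_2\le t_1+C(1+|X(t_1)|)$, and
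\begin{equation}\label{real}
|X(t_2)-F_{\tilde r}(X(t_1)^+)|\le CE,\qquad|\zeta(t_2)-3|<1.
\end{equation}
During the stage all $X_j,Y_j\ge-E-C$.
\end{lemma}

\proof
{\em Rough estimates.} By Lemma \ref{lem_refresh}, $D(t_1)\le C$. Thus after a bounded time, and for the rest of the stage,
\begin{equation}\label{rough}
|\zeta-3|\le1/2,\qquad c_j\ge1/3,\quad\dot X_j=r_j+O(\eps),\quad\dot Y_j=1+O(\eps)\quad(j\in J).
\end{equation}
For $j\notin J$ the amplitude decays exponentially, and $X_j,Y_j$ change by $O(1)$.

Let $t_*\ge t_1$ be the first moment at which $X_j\le1$ for some $j$ with $r_j<0$. Before $t_*$ we have $\theta=0$, so the stage cannot end. By (\ref{rough}), $t_*-t_1\le C(1+|X(t_1)|)$, and within a bounded time after $t_*$ the trigger becomes and remains equal to 1, unless the stage has already ended. Hence $t_2-t_*\le C$. This gives the bound on the duration and the lower bound on $X_j,Y_j$. By (C2), $|\zeta-3|<1$ at some moment, and this inequality persists until $t_2$.

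\medskip
{\em The equilibrium.} Consider the invariant face
$$\Sigma=\{a_j=b_j=0\hbox{ for }j\in J,\ \ c_j=0\hbox{ for }j\notin J\}$$
with the coordinates $v=((c_j)_{j\in J},\rho,\varphi,\zeta,y)$. Where $\theta=0$, in particular on $\Sigma$, the unperturbed equations of this stage give a closed system $\dot v=V(v)$. Its components are uncoupled. It has a sink $v_0$ with a negative diagonal Jacobian, at which $c_j=1/2$, $\rho=3$, $\zeta=3$, $y=0$ and $\varphi$ is the current position. Therefore $f$ has an equilibrium $\xi\in\Sigma$ with coordinates $v_\xi=v_0+O(\eps)$. We define
$$\tilde r_j=r_j+(gX_j)(\xi)\quad(j\in J),\qquad\tilde r_j=0\quad(j\notin J).$$

{\em Passage near $\xi$.} Put $\Delta=\sum_{j\in J}(a_j+b_j)+\sum_{j\notin J}c_j$. We have $a_j\le\min(1,\re^{-X_j})$ and $b_j\le\min(1,\re^{-Y_j})$. After a bounded time, $X_j$ and $Y_j$ with $j\in J$ are monotone with speeds bounded away from zero, and they stay above $-E-C$. Hence
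$$\int_{t_1}^{t_*}\Delta\,dt\le CE.$$
On a fixed ball around $v_0$ we have $(V(v)-V(v'))\cdot(v-v')\le-2\lambda_0|v-v'|^2$ with $\lambda_0>0$, the norm being Euclidean here. Apart from an initial interval of bounded length, $v$ lies in this ball until $t_*$. There $|{\bf x}-\xi|\le C(|v-v_\xi|+\Delta)$, and the perturbation has Lipschitz constant $O(\eps)$. Thus
$$\frac{d}{dt}|v-v_\xi|\le-\lambda_0|v-v_\xi|+C\Delta,\qquad\hbox{and so}\quad\int_{t_1}^{t_*}|{\bf x}-\xi|\,dt\le CE.$$
By Lemma \ref{lem_mem}, $\dot X_j=\tilde r_j+O(|{\bf x}-\xi|)$ for $j\in J$ once (\ref{rough}) holds. Consequently
$$X(t_*)=X(t_1)^++(t_*-t_1)\tilde r+O(E).$$
Let $T=\min_{r_j<0}X_j(t_1)^+/|\tilde r_j|$. If $t_*=t_1$, then $T=O(1)$. Otherwise $\min_{r_j<0}X_j(t_*)=1$. In both cases $t_*-t_1=T+O(E)$, which proves (\ref{real}).
\qed

\subsection{Proof of Theorem \ref{th1}}

{\em Trajectories near $f_0$.} Let $B_n$ be the open set defined by
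\begin{equation}\label{Bn}
\begin{array}{c}
|X-X(n)|<1,\qquad|Y_j|<1,\qquad1/4<c_j<1,\\[1mm]
2<\rho<4,\qquad-1/3<\varphi<0,\qquad|\zeta-3|<1,\qquad|y|<1/4.
\end{array}
\end{equation}
Once the integer $L$ in $X(n)$ is fixed, condition (a) of Definition \ref{def_sim} holds. Consider a trajectory of $f_0+g$, $\|g\|<\eps$, starting in $B_n$. It begins in a refreshing stage. After each reaction $|\zeta-3|<1$. In the following gap $|\zeta-3|$ grows at a rate at most $5/4+O(\eps)$, so it stays below 2, and the next refreshing stage begins with $|\zeta|>1$. Lemmas \ref{lem_refresh} and \ref{lem_react} therefore apply alternately forever.

Number the stages of the main clock consecutively by $i\ge0$. Let $E_i\ge1$ be the least number such that all $X_j,Y_j\ge-E_i$ up to the beginning of the $i$-th stage. Let $M_i$ be the value of $2+\max(|X|,D,E_i)$ at that moment. The stage lasts at most $CM_i$ and all speeds are bounded. The two Lemmas give
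$$M_{i+1}\le CM_i,\qquad E_{i+1}\le E_i+C\ln M_i.$$
Hence $E_i+\ln M_i\le C(i+1)(i+\ln M_0)$.

Let $X^\nu$ be the value of $X^+$ at the beginning of the $\nu$-th turn of the main clock, $\nu\ge0$. For small $\eps$ the vectors $\tilde r$ form a $\delta$-perturbation of the program, and it is the same in every turn. Its maps are uniformly Lipschitz, so (\ref{pseudo}) holds with a constant $C_*$ that does not depend on $g$, $n$ or $L$. Enlarging $C_*$, we may assume that in the $\nu$-th turn all $X_j\ge-e_\nu$, and that $|X-X^\nu|\le e_\nu$ at the beginning of the first reaction, $A+H\to0$.

Write $X_A,X_H$ and $c_A$ for the coordinates of the cells of $A$ and $H$. During the first reaction, (\ref{rough}) shows that both $X_A-2X_H$ and $X_H-2X_A$ increase after a bounded time. Enlarging $C_*$ once more, we have throughout this stage
\begin{equation}\label{race}
X_A-2X_H\ge A^\nu-2H^\nu-4e_\nu,\qquad X_H-2X_A\ge H^\nu-2A^\nu-4e_\nu.
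\end{equation}
We now fix $L$ as in Proposition \ref{prop_prog}.

\medskip
{\em The sink.} Let $w\ge0$ be a smooth function on $K$ which, for $\rho\ge1$, equals 1 if $|\varphi-1|\le1/4$, $c_A\ge1/8$ and $X_A\le2$, and vanishes unless $|\varphi-1|<1/3$, $c_A>1/16$ and $X_A<3$. Let $f_\infty$ be the field
$$\dot c_j=c_j\gamma(c_j),\qquad\dot X_j=-\beta(c_j)\tanh X_j,\qquad\dot Y_j=-\beta(c_j)\tanh Y_j,$$
$$\dot\zeta_0=-\zeta_0,\qquad\dot\zeta=-\zeta,\qquad\dot y=-y(y-1)(y-2).$$
It is smooth, since $\tanh X$ is a smooth function of $a/c$. It has a hyperbolic sink at $c_j=1/2$, $X_j=Y_j=0$, $\zeta_0=\zeta=0$, $y=2$. On $K_0$ we put
$$f_1=\bigl(1-S(4y-6)\bigr)(f_0+\Omega w\,\partial_y)+S(4y-6)f_\infty,$$
and we cut this field off as before. The constant $\Omega$ is chosen below, independently of $\eps$. Let $\cU$ be the $\eps$-ball around $f_1$ in $\cV(K)$, and let ${\cal O}=\{y>1/2\}$. For small $\eps$, each $f\in\cU$ leaves $K_0$ forward invariant and has a hyperbolic sink $\xi_f\in{\cal O}$, which attracts a fixed ball around the sink of $f_\infty$.

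Write $f=f_1+g$. This field coincides with $f_0+g$ at the points of $K_0$ where $w=0$ and $y\le3/2$. In any turn with $A^\nu-2H^\nu\ge10e_\nu$, (\ref{race}) gives $X_A\ge6e_\nu+2X_H\ge4$ during the first reaction. Hence $w=0$ along the trajectory of $f_0+g$ in the whole turn. If the machine does not halt, this holds in all turns. The trajectory is then a trajectory of $f$, and $|y|\le1/4$ for all $t\ge0$.

If the machine halts, the two trajectories coincide until the first reaction of the turn $\nu_0$. Suppose that $y\le3/2$ for all time on the trajectory of $f$. Then only the equation for $y$ is altered, so the rough estimates of Lemma \ref{lem_react} and the inequalities (\ref{race}) remain valid. The stage therefore ends. By (C2) there is a moment at which
$$|\varphi-1|\le1/8,\qquad c_A>1/4,\qquad\min(X_A,X_H)<1.$$
Since $X_H>2X_A$ by (\ref{race}), we have $X_A<1$ at that moment. The speeds of $\varphi$, $c_A$ and $X_A$ are bounded independently of $\Omega$. Hence $w=1$ during a time interval of fixed length $t_0$. In this interval $y\ge-1/4$ and $\dot y\ge\Omega-1$. The choice $\Omega=1+2/t_0$ gives a contradiction.

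Thus $y$ exceeds $3/2$. It then increases beyond $7/4$ and stays there. From then on the uncoupled equations of $f_\infty$ hold up to $O(\eps)$ in the coordinates (\ref{coord}). The trajectory enters the ball attracted by $\xi_f$, which proves (c).

\medskip
{\em Polynomial fields.} By (\ref{orig}), $f_1$ is a combination, with smooth coefficients, of the fields
$$(2-c)(a\partial_a+b\partial_b+c\partial_c),\qquad a(c-a)\partial_a,\qquad b(c-b)\partial_b,\qquad(36-x^2)\partial_x,$$
where $x$ runs over the coordinates of $[-6,6]^5$. All of them belong to $\cV(K)$. Approximating the coefficients in $C^2$ by rational polynomials, we obtain polynomial elements of $\cU$.
\qed

\begin{remark}
The simulation proceeds step by step. By claims (a) and (c) in the proof of Proposition \ref{prop_prog}, after $(2h+1)\tau$ turns, and before the halt, the state and the counters of the machine are the integers nearest to $Q/\langle R\rangle$ and $\log_2(R_h/R_{h-2i})$. This decoding does not depend on $f$ either.
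\end{remark}

\begin{remark}
There is no conflict with the decidability results of \cite{ab01,bgh13}. The noise considered there has a fixed absolute size and may vary arbitrarily along a trajectory. A perturbation of the flow is tangent to the facets, and it produces the same vectors $\tilde r$ in every turn.
\end{remark}

\section{Robust simulation when $K$ is a sphere with dihedral symmetry}\label{sec_sym}

The boundary of the polytope can be replaced by a finite symmetry group. This returns us to the double eigenvalues of \cite{pc15}. Fix $d\ge3$, and let $\D_d$ act on $\C$ by $z\mapsto\re^{2\pi\ri/d}z$ and $z\mapsto\bar z$. The group $\Gamma=(\D_d)^k$ acts on $\C^k\times\R^6$ factor by factor, and trivially on $\R^6$.

\begin{theorem}\label{th2}
For every counter machine there is $k$ such that the space of all $\Gamma$-equivariant $C^2$ vector fields on the unit sphere $S^{2k+5}\subset\C^k\times\R^6$ admits robust simulation of the machine.
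\end{theorem}

\proof
Stereographic projection from a point fixed by $\Gamma$ gives an equivariant chart $\C^k\times\R^5$. The cells are now the sectors $z=c\re^{\ri\vartheta}$, $0\le\vartheta\le\pi/d$. Their sides lie in fixed-point subspaces of reflections, so the sectors are invariant under all equivariant flows. There is no coordinate $Y$, and we put
$$u=-\ln c,\qquad X=\ln|\cot(d\vartheta/2)|.$$
Both functions are $\D_d$-invariant, and $\tanh X=\cos d\vartheta$. The equations $\dot c=cg_1$, $\dot X=g_2$ become
$$\dot z=z\Bigl(g_1-\frac{\ri}{d}\,g_2\sin d\vartheta\Bigr).$$
In Section \ref{sec_poly} the coefficient $g_2$ vanishes for small $c$, while $g_1$, the triggers and $w$ do not depend on $z$ for small $c$. The same formulas therefore define smooth equivariant fields $f_0$ and $f_1$ with compact support in the chart. We extend them by zero to the sphere.

The proof of Theorem \ref{th1} used the shape of the cells in two places. The first is Lemma \ref{lem_mem}, whose Lipschitz estimate was needed only for $c\ge1/4$. Let $g$ be equivariant, and let $g^z$ be its component in one cell. At $z=0$ this component vanishes, and its derivative in $z$ commutes with $\D_d$. As $d\ge3$, this derivative is a real scalar $\lambda$, which depends on the other coordinates. Thus
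$$g^z=\lambda z+O(\|g\|c^2),$$
and the first derivatives of the remainder within the cell are $O(\|g\|c)$. It follows that $gu=-{\rm Re}(g^z/z)=O(\|g\|)$, and that $g\vartheta={\rm Im}(g^z/z)$ has $\vartheta$-derivative $O(\|g\|c)$. Since $g\vartheta$ vanishes on both sides of the sector,
$$|gX|=\frac{d\,|g\vartheta|}{\sin d\vartheta}\le C\|g\|c.$$
For $c\ge1/4$ the function $g\vartheta$ is of class $C^2$, so Hadamard's lemma bounds the $C^1$ norm of $gX$ by $C\|g\|$.

The second place is the face $\Sigma$ in Lemma \ref{lem_react}. We now take
$$\Sigma=\{\vartheta_j=0\hbox{ for }j\in J,\ z_j=0\hbox{ for }j\notin J\},\qquad\Delta=\sum_{j\in J}\vartheta_j+\sum_{j\notin J}c_j.$$
The set $\Sigma$ is invariant, and $\vartheta_j=(2/d)\arctan\re^{-X_j}\le C\min(1,\re^{-X_j})$. Hence again $\int\Delta\,dt\le CE$. The rest of the proof of robust simulation applies without change.
\qed

\section{Conclusion}

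We have shown that universal computation occurs on open sets of flows with a compact phase space: among all flows on a convex polytope, and among all flows on a sphere with a given finite symmetry group. In these spaces no genericity assumption can exclude it, so Moore's second conjecture fails there. The proof combines three facts: (i) a forced multiple eigenvalue preserves directions; (ii) the cells can be brought together with a logarithmic drift; (iii) unknown constants cancel when all data pass through the same sequence of equilibria.

The construction needs invariant sets that persist under perturbations. It does not decide the conjecture for closed manifolds without symmetry, nor the version for generic maps stated in \cite{cr24}. It also leaves open the case of simple polytopes, such as the simplex of replicator dynamics, where Lemma \ref{lem_mem} has no analogue.

The simulation is slow. As near an attracting heteroclinic cycle, the time spent close to the equilibria grows geometrically from step to step, and the sets $B_n$ shrink doubly exponentially in $n$. We do not know whether an open set of flows can simulate a universal Turing machine with only polynomial slowdown.

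\end{document}
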